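\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{subsection}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\BH}{\mathrm{BH}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Short Proof of the Support-Sensitive BH Inequality]
{A Short Proof of the Support-Sensitive Bohnenblust--Hille Inequality on Hamming Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the support-sensitive Bohnenblust--Hille inequality of Defant, Galicer, Mansilla, Masty{\l}o and Muro. If each character in the spectrum of $f\colon C_q^N\to\C$ involves at most $d$ coordinates, then the $\ell_{2d/(d+1)}$-norm of $\widehat f$ is at most $(12\sqrt{q-1})^d\|f\|_\infty$, and the exponent is optimal. The argument stays on $C_q^N$ and treats all levels at once. It consists of a derivative bound in one variable, a fourth-moment estimate and a count of sets. It requires no Remez transfer, decoupling or polarization, and it assumes no earlier Bohnenblust--Hille inequality. As a complement, we show that the best constant lies between $\frac12q^{1-1/(2d)}$ and $24^dq$.
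\end{abstract}

\maketitle
\pagestyle{plain}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, notation and main results}

Bohnenblust--Hille inequalities control the coefficients of a low-degree polynomial by its supremum norm, uniformly in the number of variables. They originate in the theory of Dirichlet series \cite{BH}. Their versions for the Boolean cube \cite{DMP} and for products of cyclic groups \cite{BKSVZ,SVZ} have become tools in learning theory; see \cite{EI}.

Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite{DGMMM} showed that on the Hamming scheme the total degree of a character may be replaced by the number of coordinates it involves. This is the main analytic result of their article, and it underlies their learning theorem and their estimates for spherical Sidon constants. Our purpose is to derive it from three elementary lemmas. We fix the notation first.

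\subsection{Fourier expansions and levels}

For $q\ge2$, let $C_q$ be the group of $q$-th roots of unity, and write $\mathbb Z_q=\{0,\dots,q-1\}$ and $[N]=\{1,\dots,N\}$. Expectations and $L_s$-norms on $C_q^N$ refer to the uniform probability measure. We expand $f\colon C_q^N\to\C$ in the orthonormal basis of characters,
\[
f(x)=\sum_{\bm m\in\mathbb Z_q^N}\widehat f(\bm m)\,x_1^{m_1}\cdots x_N^{m_N},
\]
and put $\supp(\bm m)=\{j: m_j\ne0\}$. We say that $f$ has \emph{level at most $d$}, and write $f\in\mathcal B_{\le d}(C_q^N)$, if $\widehat f(\bm m)=0$ whenever $|\supp(\bm m)|>d$. Throughout, $d\ge1$ and
\[
p:=\frac{2d}{d+1},\qquad K:=4\sqrt{q-1}.
\]

\subsection*{Partial coefficients}

Let $x^{j\to\zeta}$ be the point obtained from $x$ by changing its $j$-th coordinate to $\zeta\in C_q$. Collecting the powers of this coordinate gives
\begin{equation}\label{eq:partial}
f(x^{j\to\zeta})=\sum_{r=0}^{q-1}f_{j,r}(x)\,\zeta^r,
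\qquad
f_{j,r}(x):=\sum_{\bm m:\,m_j=r}\widehat f(\bm m)\prod_{k\ne j}x_k^{m_k}.
\end{equation}
If $f$ has level at most $d$, then so does $f_{j,0}$, while $f_{j,r}$ has level at most $d-1$ for $r\ge1$.

\subsection*{Main results}

According to \cite[Theorem~2.13]{DGMMM}, there is a constant $D_1(q)=O(\sqrt q\log q)$ such that
\[
\|\widehat f\|_{\ell_p}\le D_1(q)^d\,\|f\|_\infty
\qquad\text{for all } f\in\mathcal B_{\le d}(C_q^N),
\]
and $p$ cannot be lowered. Theorem~\ref{thm:main} below is this statement with $D_1(q)=12\sqrt{q-1}$. Apart from the constant term, its proof is the chain
\[
\big\|(\widehat f(\bm m))_{\bm m\ne0}\big\|_{\ell_p}
\le\sum_{j,\,r\ge1}\|f_{j,r}\|_2
\le K^{d-1}\,\E\sum_{j,\,r\ge1}|f_{j,r}|
\le 2d^2K^d\,\|f\|_\infty ,
\]
with one lemma for each inequality. Section~\ref{sec:further}, which is not needed for the proof, deduces the toroidal version and an estimate that is linear in $q$.

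The proof in \cite{DGMMM} moves to the torus through a dimension-free Remez inequality and separates the levels by Chebyshev estimates. It then splits the coordinates into random blocks, decouples by means of injective tensor products, and invokes the multilinear Bohnenblust--Hille inequality. Defant and Galicer \cite{DG} avoid the Remez step in a version for qudit operators. They also reach an asymptotic base of order $\sqrt q$, again by block decoupling.

The closest argument to ours is that of Pellegrino and Raposo \cite{PR}, who work directly on $C_q^N$. They homogenize $f$ and pass to a symmetric $d$-linear form. They then combine mixed polarization, orbit counting, a block form of Blei's inequality, and hypercontractivity derived from a logarithmic Sobolev inequality. For fixed $q$ this gives subexponential growth in $d$. Weighted bootstrap arguments later gave polynomial growth \cite{SV,BNPR}. We do not recover these finer rates.

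Our three ingredients have known sources. Pairing an $\ell_1(\ell_2)$-estimate with a Khintchine-type inequality is the classical plan, followed for example in \cite{DFOOS,DMP}. Lemma~\ref{lem:markov} is a $q$-ary form of the bound on $L_1$-influences due to Filmus, Hatami, Keller and Lifshitz \cite{FHKL}, and the random mixing of two points in its proof is also used in \cite{PR}. Lemma~\ref{lem:moment} is Bonami's lemma \cite{Bonami}, proved by the usual induction; see \cite[Chapters~9 and~10]{OD}. The step from a pointwise bound to a sum of $L_2$-norms appears, for decoupled functions on the cube, in \cite{OZ}. Lemma~\ref{lem:count} is a variant of Blei's inequality \cite{Blei}, obtained by a standard rearrangement.

The simplification lies in how these pieces are joined. We index the coefficients by sets rather than by $d$-tuples, and we estimate the functions $f_{j,r}$ themselves. Homogeneity then plays no role, so there are no levels to separate and no multilinear form to construct.

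\section{The support-sensitive inequality: a direct proof}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $d,N\ge1$. Every $f\in\mathcal B_{\le d}(C_q^N)$ satisfies
\[
\bigg(\sum_{\bm m\in\mathbb Z_q^N}|\widehat f(\bm m)|^{\frac{2d}{d+1}}\bigg)^{\frac{d+1}{2d}}
\le\big(12\sqrt{q-1}\big)^d\,\|f\|_\infty .
\]
For each $q$ and $d$, no smaller exponent admits a constant independent of $N$.
\end{theorem}

The only result we quote is Markov's inequality \cite[Section~5.1]{BE}: a polynomial $P$ of degree at most $d$ satisfies
\begin{equation}\label{eq:markov}
|P'(0)|\le 2d^2\max_{0\le t\le1}|P(t)|.
\end{equation}
For complex coefficients, rotate $P$ so that $P'(0)$ is real and apply the real case to $\operatorname{Re}P$. Remark~\ref{rem:newton} shows that even \eqref{eq:markov} can be avoided.

\subsection{A pointwise estimate}

We begin with the step that uses the supremum norm.

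\begin{lemma}\label{lem:markov}
For $f\in\mathcal B_{\le d}(C_q^N)$ and $x\in C_q^N$,
\[
\sum_{j=1}^N\sum_{r=1}^{q-1}|f_{j,r}(x)|\le 8d^2\sqrt{q-1}\,\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $y\in C_q^N$ and $0\le t\le1$. Choose $Z\in C_q^N$ with independent coordinates, where $Z_j=y_j$ with probability $t$ and $Z_j=x_j$ otherwise. Then
\[
P(t):=\E f(Z)=\sum_{\bm m}\widehat f(\bm m)\prod_{j\in\supp(\bm m)}\big(x_j^{m_j}+t(y_j^{m_j}-x_j^{m_j})\big)
\]
is a polynomial of degree at most $d$, bounded by $\|f\|_\infty$ on $[0,1]$. By the product rule and \eqref{eq:markov},
\begin{equation}\label{eq:derivative}
\bigg|\sum_{j=1}^N\big(f(x^{j\to y_j})-f(x)\big)\bigg|=|P'(0)|\le2d^2\|f\|_\infty .
\end{equation}

For each $j$, let $w_j$ be a value of largest modulus of the function $\zeta\mapsto f(x^{j\to\zeta})-f(x)$. A suitable choice of $y_j$ makes the $j$-th summand in \eqref{eq:derivative} equal to $w_j$, and the choice $y_j=x_j$ makes it zero. Hence $|\sum_{j\in J}w_j|\le2d^2\|f\|_\infty$ for every $J\subset[N]$. Taking for $J$ the four sets on which $\operatorname{Re}w_j$ or $\operatorname{Im}w_j$ is positive or negative, we get
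\[
\sum_{j=1}^N|w_j|\le8d^2\|f\|_\infty .
\]
By \eqref{eq:partial}, the numbers $f_{j,r}(x)$ with $r\ge1$ are Fourier coefficients of the function $\zeta\mapsto f(x^{j\to\zeta})-f(x)$. Cauchy--Schwarz and Parseval on $C_q$ therefore give $\sum_{r\ge1}|f_{j,r}(x)|\le\sqrt{q-1}\,|w_j|$. Now sum over $j$.
\end{proof}

\subsection{Comparison of moments}

The next lemma turns the average of this pointwise estimate into information on $L_2$-norms.

\begin{lemma}\label{lem:moment}
Let $k\ge0$ and $g\in\mathcal B_{\le k}(C_q^N)$. Then $\|g\|_2\le K^k\|g\|_1$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|g\|_2^3\le\|g\|_1\|g\|_4^2$, so it suffices to show that
\[
\|g\|_4^2\le K^k\|g\|_2^2 .
\]
We use induction on $N$, for all $k$ at once. If $N=0$ or $k=0$, then $g$ is constant and the claim holds. Otherwise write $g_r:=g_{N,r}$ and
\[
g=g_0+h,\qquad h:=\sum_{r=1}^{q-1}g_r\,x_N^r,\qquad \sigma:=\sum_{r=1}^{q-1}|g_r|^2 .
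\]
If $\E_N$ denotes the average over $x_N$, then $\E_Nh=0$ and $\E_N|h|^2=\sigma$. Also $|h|^2\le(q-1)\sigma$ by Cauchy--Schwarz. Squaring $|g|^2=|g_0|^2+2\operatorname{Re}(\overline{g_0}h)+|h|^2$ and using $2|g_0||h|\le|g_0|^2+|h|^2$, we find
\[
|g|^4\le|g_0|^4+4|g_0|^2\operatorname{Re}(\overline{g_0}h)+8|g_0|^2|h|^2+3|h|^4 .
\]
Consequently,
\[
\E_N|g|^4\le|g_0|^4+8|g_0|^2\sigma+3(q-1)\sigma^2\le\big(|g_0|^2+K\sigma\big)^2 .
\]
Average over the other variables and apply the triangle inequality in $L_2$. Since $g_0$ has level at most $k$ and the other $g_r$ have level at most $k-1$, the induction hypothesis yields
\[
\|g\|_4^2\le\|g_0\|_4^2+K\sum_{r=1}^{q-1}\|g_r\|_4^2
\le K^k\sum_{r=0}^{q-1}\|g_r\|_2^2=K^k\|g\|_2^2 .\qedhere
\]
\end{proof}

\subsection{A counting estimate}

The exponent $p$ enters through the identity $(d-1)(1-\frac p2)=p-1$.

\begin{lemma}\label{lem:count}
Let $I$ be a finite set, and let $(c_S)$ be complex numbers indexed by the sets $S\subset I$ with $1\le|S|\le d$. Then
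\[
\bigg(\sum_S|c_S|^p\bigg)^{1/p}\le\sum_{i\in I}\bigg(\sum_{S\ni i}|c_S|^2\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $b_i:=(\sum_{S\ni i}|c_S|^2)^{1/2}$ and $B:=\sum_ib_i$. Label the elements of $I$ by $1,2,\dots$ so that $b_1\ge b_2\ge\cdots$. Then $ib_i\le B$.

A set $S$ with $\max S=i$ can be written as $\{i,i_1,\dots,i_{d-1}\}$ with $i_1,\dots,i_{d-1}\in[i]$, repetitions being allowed. So there are at most $i^{d-1}$ such sets, and H\"older's inequality gives
\[
\sum_{\max S=i}|c_S|^p\le i^{(d-1)(1-p/2)}\,b_i^p=i^{p-1}b_i^p\le B^{p-1}b_i .
\]
Summing over $i$, we obtain $\sum_S|c_S|^p\le B^p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A frequency $\bm m\ne0$ with $|\supp(\bm m)|\le d$ is determined by the set
\[
S(\bm m):=\{(j,m_j): j\in\supp(\bm m)\}\subset I:=[N]\times[q-1],
\]
which has between $1$ and $d$ elements. Put $c_{S(\bm m)}:=\widehat f(\bm m)$, and $c_S:=0$ for all other $S$. By Parseval, $\sum_{S\ni(j,r)}|c_S|^2=\|f_{j,r}\|_2^2$. We apply Lemma~\ref{lem:count}, then Lemma~\ref{lem:moment} with $k=d-1$, and then Lemma~\ref{lem:markov}:
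\[
\bigg(\sum_{\bm m\ne0}|\widehat f(\bm m)|^p\bigg)^{1/p}
\le\sum_{(j,r)\in I}\|f_{j,r}\|_2
\le K^{d-1}\,\E\sum_{(j,r)\in I}|f_{j,r}|
\le2d^2K^d\|f\|_\infty .
\]
Since $|\widehat f(0)|\le\|f\|_\infty$ and $1+2d^2\le(1+2)^d$, it follows that $\|\widehat f\|_{\ell_p}\le(3K)^d\|f\|_\infty$. This is the asserted inequality.

For optimality we use the classical example from \cite{BH}. The matrix $A=(e^{2\pi ijk/n})_{j,k=1}^n$ has operator norm $\sqrt n$. With $N=dn$ and $x=(x^{(1)},\dots,x^{(d)})$, let
\[
f(x):=\sum_{j_1,\dots,j_d=1}^n x^{(1)}_{j_1}A_{j_1j_2}x^{(2)}_{j_2}\cdots A_{j_{d-1}j_d}x^{(d)}_{j_d}
=\mathbf 1^{\mathsf T}X_1AX_2\cdots AX_d\mathbf 1 .
\]
Here $X_k$ is the unitary diagonal matrix with diagonal $x^{(k)}$, and $\mathbf 1=(1,\dots,1)^{\mathsf T}$. Thus $\|f\|_\infty\le n^{(d+1)/2}$. On the other hand, $f$ is a sum of $n^d$ distinct characters of support size $d$ with unimodular coefficients. An inequality with exponent $s$ and a constant $C$ independent of $N$ therefore gives $n^{d/s}\le Cn^{(d+1)/2}$ for all $n$. This forces $s\ge\frac{2d}{d+1}$. \qed

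\begin{remark}\label{rem:newton}
Let $\Delta P(t):=P(t+1/d)-P(t)$. For $\deg P\le d$, Newton's interpolation formula gives
\[
P'(0)=d\sum_{k=1}^d\frac{(-1)^{k-1}}{k}\,\Delta^kP(0),
\qquad\text{so}\qquad
|P'(0)|\le d\,2^{d+1}\max_{[0,1]}|P|.
\]
Using this in place of \eqref{eq:markov} only changes the absolute constant $12$ in Theorem~\ref{thm:main}.
\end{remark}

\section{The toroidal model and the dependence on the alphabet}\label{sec:further}

\subsection{From the Hamming scheme to the torus}

In \cite{DGMMM} the discrete inequality is deduced from a toroidal one, \cite[Theorem~2.12]{DGMMM}. The reverse deduction is immediate.

\begin{corollary}
Let $P(z)=\sum a_\alpha z^\alpha$, where the sum runs over $\alpha\in\{0,\dots,q-1\}^N$ with $|\supp(\alpha)|\le d$. Then
\[
\|(a_\alpha)\|_{\ell_p}\le\big(12\sqrt{q-1}\big)^d\,\|P\|_{L_\infty(\TT^N)} .
\]
\end{corollary}

\begin{proof}
The restriction of $P$ to $C_q^N\subset\TT^N$ has level at most $d$ and Fourier coefficients $a_\alpha$. Apply Theorem~\ref{thm:main}.
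\end{proof}

The exact-level inequalities \cite[Theorems~2.4 and~2.9]{DGMMM} are special cases. The example above has exact level $d$, so it proves optimality for them as well.

\subsection{Linear growth in \texorpdfstring{$q$}{q}}

Let $\BH(q,d)$ be the least constant such that $\|\widehat f\|_{\ell_p}\le\BH(q,d)\|f\|_\infty$ for all $N$ and all $f\in\mathcal B_{\le d}(C_q^N)$. We close by showing that $q$ need not appear in the base of the exponential.

\begin{proposition}
For all $q\ge2$ and $d\ge1$,
\[
\tfrac12\,q^{1-\frac1{2d}}\le\BH(q,d)\le2^dq\,\BH(2,d)\le24^dq .
\]
\end{proposition}

\begin{proof}
The last inequality is Theorem~\ref{thm:main} for $q=2$. For the middle one, let $f\in\mathcal B_{\le d}(C_q^N)$, and let $f_S$ be the part of its expansion with $\supp(\bm m)=S$. Given $x,y\in C_q^N$, consider the function
\[
F_{x,y}(\varepsilon):=\sum_{\bm m}\widehat f(\bm m)\prod_{j\in\supp(\bm m)}
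\bigg(\frac{x_j^{m_j}+y_j^{m_j}}2+\varepsilon_j\,\frac{x_j^{m_j}-y_j^{m_j}}2\bigg)
\]
on $\{-1,1\}^N$. It has level at most $d$, and each of its values is a value of $f$. Let $c_S(x,y)$ be its coefficient at $\prod_{j\in S}\varepsilon_j$. Averaging $c_S$ over $y$ and over the $x_j$ with $j\notin S$ leaves $2^{-|S|}f_S(x)$. By Jensen's inequality,
\[
\sum_{|S|\le d}\|f_S\|_p^p\le2^{dp}\,\E_{x,y}\sum_{|S|\le d}|c_S(x,y)|^p\le\big(2^d\,\BH(2,d)\|f\|_\infty\big)^p .
\]
Each $f_S$ is a function on $C_q^S$, a group with at most $q^d$ elements. Since $\frac1p-\frac12=\frac1{2d}$, we have
\[
\|\widehat{f_S}\|_{\ell_p}\le\sqrt q\,\|f_S\|_2\le q\,\|f_S\|_p ;
\]
the first of these comparisons is also used in \cite[Proposition~2.1]{BNPR}. Summing $p$-th powers over $S$ gives the upper bound.

For the lower bound we use a $q$-ary form of the familiar address function. Define $u\colon C_q\to\TT$ by $u(e^{2\pi ik/q}):=e^{\pi ik(k+q)/q}$. This function is orthogonal to its nontrivial translates, so $|\widehat u(r)|=q^{-1/2}$ for all $r$. Take an address $a\in C_q^{d-1}$ and one further variable $x_b\in C_q$ for each $b\in C_q^{d-1}$, and put
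\[
f(a,x):=u(x_a)=\sum_b\mathbf 1_{\{a=b\}}\,u(x_b).
\]
Then $f$ has level at most $d$ and $\|f\|_\infty=1$. The characters involving exactly one of the variables $x_b$ number $q^{2d-2}(q-1)\ge\frac12q^{2d-1}$, and each has a coefficient of modulus $q^{-(2d-1)/2}$. Hence
\[
\|\widehat f\|_{\ell_p}\ge\tfrac12\,q^{(2d-1)(\frac1p-\frac12)}=\tfrac12\,q^{1-\frac1{2d}} .\qedhere
\]
\end{proof}

\end{document}
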